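# The Exact Symmetry Breaking Threshold of the Induced Wedge Exponential Random Graph Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Dionigi, Ganguly and Zucal proved that the induced wedge exponential random graph model (ERGM) is replica symmetric for $|\beta|<1/3$ and breaks symmetry for $\beta\ge 3.054$. They left the intermediate window open. We determine all maximizers of the variational problem for every real $\beta$. There is a single, first-order transition, at a point $\beta_c\in(3.05,3.054)$. The maximizer is constant below $\beta_c$ and is a balanced two-block graphon above it. The proof bounds the free energy by a functional of the distribution of values in one row of the graphon, and this functional is maximized by two-point distributions. For the rainbow triangle ERGM, we extend the known range of replica symmetry from $(-1,1)$ to $(-\infty,10]$ and show that symmetry breaks through a first-order transition.

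## 1 Introduction

A dense ERGM weights a graph by the exponential of a linear combination of subgraph densities. Chatterjee and Diaconis [2] showed that large samples resemble the maximizers of a variational problem over graphons. Bhattacharya, Dionigi, Ganguly and Zucal [1] extended this theory to edge-colored graphs. A model is *replica symmetric* when its maximizers are constant.

The two main examples of [1] reward induced wedges and rainbow triangles, respectively, with a coefficient $\beta$. For each, [1, Section 3.5] proves replica symmetry for small $|\beta|$ and symmetry breaking for large $\beta$, and leaves an interval undecided. We remove this interval for the first model and shorten it for the second.

Exact results on symmetry breaking are known for several related problems. Lubetzky and Zhao [8] found the replica symmetric region for upper tails of regular subgraphs, and Lim et al. [7] identified two-block optimizers near its boundary. Neeman, Radin and Sadun [9] found a balanced two-block phase in the constrained edge–triangle model near edge density $1/2$. The closest result is that of Huang and Li [6]. Following Zhao [12] and Chin [3], they showed that the minimizers of the sparse lower tail problem for triangles are constant or balanced two-block graphons. Their problem has a different entropy function and no two-star term, so their theorem does not cover the models studied here.

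### 1.1 Summary of Results

- We solve the induced wedge model with zero edge parameter at every temperature (Theorem 3.1). The crossing point found numerically within the two-block family in [1, Section 3.6] is the true threshold.

- When wedges are penalized, replica symmetry holds for every edge parameter (Theorem 3.2).

- The rainbow triangle model is replica symmetric for all $\beta\le 10$. It has a single symmetry breaking threshold, which lies between $10$ and $14.005$ (Theorem 3.5). We do not determine its exact value.

Section 2 collects background, Section 3 states the results, and Sections 4 and 5 contain the proofs. Two finite-dimensional estimates are proved in the appendices. The decimals in the proofs come from evaluating elementary functions at stated points; no step relies on numerical optimization.

## 2 Background

Write $\bar w=1-w$ and $h(w)=-w\log w-\bar w\log\bar w$. Let $H$ denote Shannon entropy on the simplex $\Delta_3$.

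### 2.1 The Variational Problems

A graphon is a symmetric measurable map $W:[0,1]^2\to[0,1]$. A 3-colored probability graphon is a symmetric measurable map $\mathbf W=(W_1,W_2,W_3):[0,1]^2\to\Delta_3$. Put
$$t_\wedge(W)=\int W(\xi_1,\xi_2)W(\xi_1,\xi_3)\big(1-W(\xi_2,\xi_3)\big),\qquad t_{\rm rb}(\mathbf W)=\int W_1(\xi_1,\xi_2)W_2(\xi_2,\xi_3)W_3(\xi_3,\xi_1).$$
The induced wedge ERGM weights a graph on $n$ vertices by $\exp\{n^2(\beta_1\int W+\beta t_\wedge(W))\}$, where $W$ is its empirical graphon. The rainbow triangle ERGM weights a 3-coloring of $K_n$ by $\exp\{n^2\beta t_{\rm rb}(\mathbf W)\}$. The associated functionals are
$$\mathcal F^\wedge(W)=\beta_1\int W+\beta t_\wedge(W)+\frac12\int h(W),\qquad \mathcal F^{\rm rb}(\mathbf W)=\beta t_{\rm rb}(\mathbf W)+\frac12\int H(\mathbf W).$$

By [1, Section 3.1], their maxima $\psi_\wedge(\beta)$ and $\psi_{\rm rb}(\beta)$ are attained and equal the limiting free energies. Moreover, for each $\varepsilon>0$, a sample lies within cut distance $\varepsilon$ of the set of maximizers with probability $1-e^{-\Omega(n^2)}$. Uniqueness is always understood up to null sets and relabeling of $[0,1]$.

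We use two standard facts. First, the one-sided derivatives of $\psi$ are the smallest and largest values of the density $t$ over the maximizers. Second, for any two functions $A,B$ on a set,
$$\text{if } s_i \text{ maximizes } A+T_iB\ (i=1,2)\text{ and } T_1>T_2,\text{ then } B(s_1)\ge B(s_2). \tag{2.1}$$

### 2.2 Entropy Inequalities

Let $D(w\|r)=w\log(w/r)+\bar w\log(\bar w/\bar r)$. Taylor's formula gives
$$\frac{D(w\|r)}{(w-r)^2}=\int_0^1\frac{1-s}{w_s(1-w_s)}\,ds,\qquad w_s=r+s(w-r). \tag{2.2}$$
This ratio is at least $2$ and is convex in $w$. It decreases in $w$ when $r,w\le 1/2$.

The leading term of the next bound is due to Ordentlich and Weinberger [10]. The series in its proof is also used in [9].

**Lemma 2.1.** *Let $0<r<1/2$, $v=1-2r$ and $L=\log(\bar r/r)$. For $w\in[0,1]$,*
$$D(w\|r)\ge \frac Lv(w-r)^2\big[1+\rho(r)(1-r-w)^2\big],\qquad \rho(r)=\frac4{v^2}\Big(1-\frac{4(\log2-h(r))}{vL}\Big).$$
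*The function $\rho$ is positive and decreasing.*

*Proof.* We have $\log 2-h(w)=j((1-2w)^2)$, where $j(s)=\sum_{i\ge1}j_is^i$ and $j_i=1/(2i(2i-1))$. With $v'=1-2w$ and divided-difference notation,
$$D(w\|r)=j'(v^2)(v'-v)^2+j[v^2,v^2,v'^2]\,(v'^2-v^2)^2 .$$
Here $j'(v^2)=L/(4v)$ and $j[v^2,v^2,v'^2]\ge j[v^2,v^2,0]$. This gives the inequality, with
$$\rho=\frac{4j[v^2,v^2,0]}{j'(v^2)}=4\,\frac{\sum_{i\ge0}(i+1)j_{i+2}v^{2i}}{\sum_{i\ge0}(i+1)j_{i+1}v^{2i}}.$$
The quotient increases with $v$ because $j_{i+2}/j_{i+1}$ increases with $i$. ∎

## 3 Main Results

### 3.1 Induced Wedge ERGM

Let $f(w)=w^2\bar w$. For $\beta_1=0$, the best constant graphon is the unique root $c(\beta)\in(0,2/3)$ of
$$\log(c/\bar c)=2\beta c(2-3c).$$
Indeed, comparing $w$ with $\bar w$ shows that a maximizer of $\beta f+h/2$ satisfies $\beta(w-1/2)\ge0$. It is therefore a root in $(0,2/3)$. The root is unique because the derivative of $\log(c/\bar c)/(c(2-3c))$ has the sign of $(2-3c)/\bar c+(6c-2)\log(c/\bar c)$. The second term is negative only on $(1/3,1/2)$, where the sum exceeds $1-\log2$.

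Let $W^{p,q}$ equal $p$ on $[0,\frac12)^2\cup[\frac12,1]^2$ and $q$ elsewhere. Then
$$t_\wedge(W^{p,q})=\tfrac14(p^2-p^3+q^2+2pq-3pq^2),$$
and the stationarity equations within this family are
$$\log\frac{\bar p}p=2\beta\ell_1,\quad \log\frac q{\bar q}=2\beta\ell_2,\qquad \ell_1=\tfrac32(p^2+q^2)-p-q,\quad \ell_2=p+q-3pq. \tag{3.1}$$
Define $R=[0,0.069]\times[0.9946,1]$ and, for $\beta_1=0$,
$$\beta_c=\inf\Big\{\beta>0:\ \max_{p,q}\mathcal F^\wedge(W^{p,q})>\mathcal F^\wedge(c(\beta))\Big\}.$$

**Theorem 3.1.** *Let $\beta_1=0$. Then $3.05<\beta_c<3.054$. For $\beta\ge\beta_c$, the system (3.1) has exactly one solution $(p_*,q_*)$ in $R$. Moreover:*

1. *For $\beta<\beta_c$, the unique maximizer of $\mathcal F^\wedge$ is the constant $c(\beta)$.*
2. *For $\beta>\beta_c$, the unique maximizer is $W^{p_*,q_*}$.*
3. *For $\beta=\beta_c$, the maximizers are exactly these two graphons.*

The proof is given in Section 4.2. The numerical value of $\beta_c$ reported in [1] is $3.0527543\ldots$. For negative $\beta$, the edge parameter can be arbitrary, as we prove in Section 4.1.

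**Theorem 3.2.** *For every $\beta_1\in\mathbb R$ and $\beta\le0$, every maximizer of $\mathcal F^\wedge$ is constant.*

Since $f\le4/27$ and $t_\wedge(W^{p,q})>0.23$ on $R$, Theorem 3.1 and Section 2.1 give the following.

**Corollary 3.3.** *Let $\beta_1=0$. A sample converges in probability, in cut distance, to $c(\beta)$ if $\beta<\beta_c$ and to $W^{p_*,q_*}$ if $\beta>\beta_c$. The free energy is differentiable except at $\beta_c$, where its derivative jumps by more than $0.08$.*

**Remark 3.4** (Negative zero temperature). For $\beta_1=0$ and $\beta\to-\infty$, the selection principle of [1, Section 3.4] allows any disjoint union of cliques as a limit. Since $c(\beta)\to0$, only the empty graphon occurs.

### 3.2 Rainbow Triangle ERGM

Let $\mathbf U\equiv(\frac13,\frac13,\frac13)$, which is the best constant for $\beta\ge0$. It is shown in [1, Section 3.5] that $\mathbf U$ is not a maximizer for $\beta>B_0=14.00496\ldots$.

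**Theorem 3.5.** *The following hold for $\mathcal F^{\rm rb}$.*

1. *For $\beta<0$, every maximizer is constant.*
2. *For $0\le\beta\le10$, the unique maximizer is $\mathbf U$.*
3. *There is $\beta_{\rm rb}\in[10,B_0]$ such that $\mathbf U$ is the unique maximizer for $0\le\beta<\beta_{\rm rb}$, and no maximizer is constant for $\beta>\beta_{\rm rb}$. The free energy is not differentiable at $\beta_{\rm rb}$.*

The proof is given in Section 5.

## 4 Proofs from Section 3.1

Let $x,y,z$ be the values of $W$ on the three edges of a uniformly random triangle. Then $t_\wedge(W)=\mathbb E[xy-xyz]$. Let $\mu_\xi$ be the distribution of the row $W(\xi,\cdot)$. Given their common vertex $\xi$, two edges of the triangle have independent values with law $\mu_\xi$.

### 4.1 Proof of Theorem 3.2

Put $b=-\beta$. Since $2xyz\le y(x^2+z^2)$, we have $t_\wedge(W)\ge\mathbb E[y\,x\bar x]$. Hence $\mathcal F^\wedge(W)\le\int\Psi(\mu_\xi)\,d\xi$, where, for $\mu$ with mean $m$,
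$$\Psi(\mu)=\beta_1m+\int g_{bm}\,d\mu,\qquad g_\lambda(w)=\tfrac12h(w)-\lambda w\bar w .$$
Note that $\Psi(\delta_m)=\mathcal F^\wedge(m)$. It suffices to show that every law other than a point mass is strictly worse than some point mass. Almost every row of a maximizer is then constant, and by symmetry so is the maximizer.

The maximizers of $g_\lambda$ are $w_\lambda\le1/2$ and $\bar w_\lambda$, where $1-2w_\lambda$ is the largest root of $\operatorname{artanh}v=\lambda v$. Thus $w_\lambda$ is continuous, equals $1/2$ for $\lambda\le1$, and strictly decreases for $\lambda>1$. Also, $g_\lambda$ is strictly concave on $[0,w_\lambda]$ and on $[\bar w_\lambda,1]$. Consider the open set $O=\{m:w_{bm}<m<\bar w_{bm}\}$.

If $m\notin O$, the tangent to $g_{bm}$ at $m$ lies above $g_{bm}$. So $\Psi(\mu)\le\Psi(\delta_m)$, with equality only for $\mu=\delta_m$.

If $m\in O$, then $\Psi(\mu)\le M(m):=\beta_1m+\max g_{bm}$. On $O$, the derivative $M'(m)=\beta_1-bw_{bm}\bar w_{bm}$ is strictly increasing. So $M(m)<M(m')$ for an endpoint $m'$ of the component of $O$ containing $m$. Since $m'\in\{w_{bm'},\bar w_{bm'}\}$, we have $M(m')=\Psi(\delta_{m'})$. ∎

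### 4.2 Proof of Theorem 3.1

**Step 1: A bound in terms of rows.** For $\theta,\eta\in[0,1]$, put
$$u(w)=(w-\theta)_+,\qquad \chi(w)=u(w)^2\min\{u(w),\tfrac13\},\qquad k(x,y)=\big(\min\{x,y\}+2\max\{x,y\}-1\big)(x-y)^2 .$$
For a probability measure $\mu$ on $[0,1]$, define
$$X(\mu)=\frac23\Big(\int u\,d\mu\Big)^2-\int\chi\,d\mu,\qquad E(\mu)=\int f\,d\mu+\frac12\iint k\,d\mu\,d\mu+\eta X(\mu).$$
The next lemma is a weighted relative of Goodman's bound [4], based on a variant of Schur's three-variable inequality. The parameter $\eta$ will act as a Lagrange multiplier that forces the two blocks to have equal size.

**Lemma 4.1.** *Every graphon satisfies $t_\wedge(W)\le\int E(\mu_\xi)\,d\xi$.*

*Proof.* Order the three edge values as $x\le y\le z$. Expanding gives
$$\sum f(x)+\frac12\sum k(x,y)-\Big(\sum xy-3xyz\Big)=\sigma(x,y,z):=\frac12(z-y)^2(2z+y-3x)\ge0,$$
where the sums run over the three values or the three pairs. Therefore
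$$\int E(\mu_\xi)\,d\xi-t_\wedge(W)=\frac13\,\mathbb E[\sigma-\eta Y],\qquad Y=\sum\chi(x)-\frac23\sum u(x)u(y). \tag{4.1}$$

It remains to show that $Y\le\sigma$, and we may assume $Y>0$. Let $x'\le y'\le z'$ be the values of $u$ at $x,y,z$. Then $Y\le\min\{z',\frac13\}\big(\sum x'^2-2\sum x'y'\big)$, so
$$Y\le z'\big[(z'-y')^2-x'(2y'+2z'-x')\big]\le (z'-y')^2(z'-2x')\le\sigma(x',y',z').$$
Finally, $\sigma(x',y',z')\le\sigma(x,y,z)$, because $u$ is nondecreasing and 1-Lipschitz. ∎

For $\beta>0$, set $T=1/(2\beta)$ and
$$\Phi_T(\mu)=E(\mu)+T\!\int h\,d\mu,\qquad \varphi_T=f+Th,\qquad G_T(p,q)=t_\wedge(W^{p,q})+\tfrac T2\big(h(p)+h(q)\big).$$
Lemma 4.1 gives
$$\mathcal F^\wedge(W)/\beta\le\int\Phi_T(\mu_\xi)\,d\xi\le\max_\mu\Phi_T(\mu), \tag{4.2}$$
where the maximum exists by weak compactness.

**Step 2: Reduction to two atoms.**

**Lemma 4.2.** *Every maximizer of $\Phi_T$ is supported on at most two points.*

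*Proof.* Otherwise there are three disjoint sets of positive $\mu$-measure. Some nonzero linear combination $\nu$ of the restrictions of $\mu$ to these sets has zero mass and zero first moment. Write
$$k(x,y)=\big(\tfrac32(x+y)-1\big)(x-y)^2+\tfrac12|x-y|^3.$$
Each monomial of the first term has degree at most one in some variable, so that term integrates to zero against $\nu\otimes\nu$. Integrating the second term by parts gives
$$\iint k\,d\nu\,d\nu=6\int\Big(\int(x-s)_+\,d\nu(x)\Big)^2ds>0.$$
Since $X$ is convex, $\Phi_T(\mu+\varepsilon\nu)+\Phi_T(\mu-\varepsilon\nu)>2\Phi_T(\mu)$. For small $\varepsilon$, both $\mu\pm\varepsilon\nu$ are probability measures, which contradicts maximality. ∎

From now on, $\mu=a\delta_p+\bar a\delta_q$ with $0<a<1$ and $p\le q$, and $m$ is its mean. Then
$$E(\mu)=f(m)+(q-m)^2(m-p)+\eta X(\mu),\qquad (q-m)^2(m-p)=a^2\bar a(q-p)^3. \tag{4.3}$$
If $p\le\theta$ and $u:=q-\theta\ge1/3$, then $X(\mu)=\frac13u^2\bar a(1-2a)$. In that case, with $\alpha=a-1/2$,
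$$\Phi_T(\mu)=G_T(p,q)+\alpha\Big(\varphi_T(p)-\varphi_T(q)-\frac{\eta u^2}3\Big)-\alpha^2\Big(k(p,q)-\frac{2\eta u^2}3\Big). \tag{4.4}$$

**Step 3: Choice of parameters for $\beta\ge3.05$.** On $R$, both $\ell_1$ and $\ell_2$ decrease in $p$ and increase in $q$. Hence
$$0.427\le\ell_1\le0.5,\qquad 0.857\le\ell_2\le1 .$$
We have $6.1\cdot0.427>\log(0.931/0.069)$ and $6.1\cdot 0.857>\log(0.9946/0.0054)$. So the map
$$(p,q)\mapsto\big((1+e^{\ell_1/T})^{-1},(1+e^{-\ell_2/T})^{-1}\big)$$
sends $R$ into itself. By Brouwer's theorem, (3.1) has a solution $(p_*,q_*)\in R$. Fix one, and evaluate $\ell_1,\ell_2$ there from now on.

Put $\beta_0=\min\{\beta,3.054\}$, $T_0=1/(2\beta_0)$ and $\theta=c(\beta_0)$. The equation for $c$ gives $0.6226\le\theta\le0.6228$. Set
$$u_*=q_*-\theta,\qquad \eta=3\big(\varphi_T(p_*)-\varphi_T(q_*)\big)/u_*^2 .$$
Then $\eta<1$, since $\varphi_T(p_*)\le f(0.069)+h(0.069)/6.1<0.046<u_*^2/3$.

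Also $\eta>0$. Indeed, (3.1) and $\ell_2-\ell_1\ge0.357$ give $p_*\ge8\bar q_*$, while
$$\varphi_T(p_*)\ge\ell_1p_*\ge0.427p_*,\qquad \varphi_T(q_*)=f(q_*)+\ell_2\bar q_*-T\log q_*\le2.2\,\bar q_* .$$

Call $\mu$ *polarized* if $p\le1/4$ and $q\ge\theta+1/3$. Let $\mu_*=\frac12(\delta_{p_*}+\delta_{q_*})$. The following two estimates are proved in Appendices A and B.

**Lemma 4.3.** *If $\mu$ is not polarized, then $\Phi_{T_0}(\mu)\le\varphi_{T_0}(\theta)$, with equality only for $\mu=\delta_\theta$. Also $E(\mu)\le0.2319$.*

**Lemma 4.4.** *If $\mu$ is polarized, then $\Phi_T(\mu)\le G_T(p_*,q_*)$, with equality only for $\mu=\mu_*$.*

Taking $a=1/2$ in Lemma 4.4 shows that $(p_*,q_*)$ is the unique maximizer of $G_T$ on $R$. In particular, (3.1) has only one solution in $R$.

**Step 4: The maximizers for $\beta\ge3.05$.** For $\beta\le3.054$, Lemmas 4.2–4.4 show that only $\delta_\theta$ and $\mu_*$ can maximize $\Phi_T$. Their values are $\varphi_T(\theta)$ and $\max_RG_T$. We compare these at the two ends of the interval.

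- At $\beta=3.05$, the function $G_T$ is concave on $R$, since $\partial_p^2G_T\le-0.7$, $\partial_q^2G_T\le-14$ and $|\partial_p\partial_qG_T|\le1$. At $(0.0685,0.9947)$ its value is $0.254867\ldots$, and both partial derivatives are below $4\cdot10^{-4}$ in absolute value. Hence $\max_RG_T<0.2549<0.25494<\varphi_T(0.6227)$.

- At $\beta=3.054$, the competitor used in [1] gives $G_T(0.068,0.995)>0.25483>0.25481>\varphi_T(\theta)$.

The difference $\max_R\mathcal F^\wedge(W^{p,q})-\mathcal F^\wedge(c(\beta))$ is continuous and strictly increasing in $\beta$, because $t_\wedge(W^{p,q})>0.23>4/27$ on $R$. It therefore has a unique zero $\beta_c'\in(3.05,3.054)$.

For $\beta>3.054$, note that $t_\wedge(W^{0.068,0.995})>0.2319$. If $\mu$ is not polarized, Lemma 4.3 gives
$$\Phi_T(\mu)=\frac T{T_0}\Phi_{T_0}(\mu)+\Big(1-\frac T{T_0}\Big)E(\mu)<G_T(0.068,0.995)\le\Phi_T(\mu_*).$$
So $\mu_*$ is the only maximizer of $\Phi_T$.

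In all cases, the constant $\theta$ or the graphon $W^{p_*,q_*}$ attains equality in (4.2). Hence every maximizer $W$ does too, and $\mu_\xi\in\{\delta_\theta,\mu_*\}$ for almost every $\xi$. These two laws have disjoint supports and $W$ is symmetric, so only one of them occurs. If it is $\delta_\theta$, then $W\equiv\theta$.

Suppose it is $\mu_*$. The triple $(p_*,p_*,q_*)$ has $\sigma-\eta Y\ge(q_*-p_*)^3-\chi(q_*)>0$, so by (4.1) it has probability zero. Take a typical $\xi$, and let $A=\{W(\xi,\cdot)=p_*\}$, a set of measure $1/2$. Then $W=p_*$ almost everywhere on $A^2$. Each row takes each value on a set of measure $1/2$. It follows that $W=q_*$ on $A\times A^c$, and then that $W=p_*$ on $(A^c)^2$. So $W$ is a relabeling of $W^{p_*,q_*}$.

**Step 5: The maximizers for $\beta<3.05$.** Theorem 3.2 covers $\beta\le0$. Let $0<\beta<3.05$ and let $W$ be a maximizer. By (2.1) and Step 4,
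$$\int h(W)\ge h(c(3.05))>0.662.$$
Since $h(w)\le\log2-2(w-\frac12)^2$, this gives $\|W-\frac12\|_2\le1/8$.

Put $c=c(\beta)\in(\frac12,\frac58)$ and $g=W-c$, so that $\|g\|_2\le1/4$. Write $d_g(\xi)=\int g(\xi,\zeta)\,d\zeta$, and view $g$ as an integral operator. Expanding around the stationary point $c$,
$$\mathcal F^\wedge(W)-\mathcal F^\wedge(c)=\beta\big[(1-3c)\|d_g\|_2^2-\operatorname{tr}g^3\big]-\frac12\int D(W\|c)\le\big(\beta\|g\|_2-1\big)\|g\|_2^2 .$$
Hence $g=0$. Assertions (1)–(3) therefore hold with $\beta_c'$ in place of $\beta_c$, and they imply $\beta_c'=\beta_c$. ∎

## 5 Proofs from Section 3.2

### 5.1 Proof of Theorem 3.5 (1)

Put $b=-\beta>0$. For $p,q,r\in\Delta_3$, let $\operatorname{per}(p,q,r)$ be the permanent of the matrix with these rows, and set
$$\Theta(p,q,r)=H(p)+H(q)+H(r)-b\operatorname{per}(p,q,r).$$
Then $\mathcal F^{\rm rb}(\mathbf W)=\frac16\mathbb E\,\Theta$, evaluated on the three edges of a random triangle. It suffices to show that every maximizer of $\Theta$ has $p=q=r$. All coordinates of a maximizer are positive, since entropy has infinite slope at the boundary.

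**The case $b\le8$.** Let $(p,q,r)$ be a maximizer. Put $v=p-q$, $m=(p+q)/2$ and
$$B=\operatorname{per}(v,v,r)=2(r_1v_2v_3+r_2v_1v_3+r_3v_1v_2).$$
Multilinearity gives
$$\Theta(p,p,r)+\Theta(q,q,r)-2\Theta(p,q,r)=-bB, \tag{5.1}$$
$$\Theta(m,m,r)-\Theta(p,q,r)=2H(m)-H(p)-H(q)-bB/4. \tag{5.2}$$
Since $\sum v_i=0$, we may label the colors so that $v_2v_3\ge0$. Then $B\le2v_2v_3\le\|v\|_1^2/8$. If $v\ne0$, Pinsker's inequality gives $2H(m)-H(p)-H(q)>\|v\|_1^2/4$, so (5.2) is positive. Hence $p=q$, and likewise $q=r$.

**The maximizer at $b=8$.** Here $p$ maximizes $H(p)-16p_1p_2p_3$. Order its coordinates as $p_1\ge p_2\ge p_3$, and put $C=16p_1p_2p_3$. Stationarity says that $\log p_i+C/p_i$ does not depend on $i$.

If $p_2<p_1$, this forces $p_2=p_3<C$. The second derivative in the direction $(0,1,-1)$ is then $2(C-p_2)/p_2^2>0$, which is impossible. So $p=(\bar w/2,\bar w/2,w)$, where
$$\log\frac{\bar w}{2w}=4\bar w(1-3w).$$
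We have $w<1/3$, because $\log3-16/27<\log2$. The left side is at most $(1-3w)/\sqrt{2w\bar w}$, so $32w\bar w^3\le1$ and $w<0.035$. Substituting this bound into the right side gives $w<0.016$. Hence $H(p)<0.765$.

**The case $b>8$.** Write $\epsilon_p=p_1-p_2$. Then
$$\operatorname{per}(p,q,r)=\frac12\sum_{\rm cyc}p_3\big(\bar q_3\bar r_3-\epsilon_q\epsilon_r\big). \tag{5.3}$$
So sorting a given pair of coordinates in all three vectors does not increase the permanent. Three such operations turn any maximizer into one whose three vectors are all nonincreasing. Consider this sorted maximizer.

The vector $(\frac12,\frac12,0)$ shows that $\Theta\ge3\log2$, and (2.1) gives $H(p)+H(q)+H(r)<3\cdot0.765$. Therefore $b\operatorname{per}(p,q,r)<0.216$.

Suppose that $bp_3\ge1$, and put $s=\bar q_1+\bar r_1\le4/3$. Then
$$0.216>bp_3\big(1-\langle q,r\rangle\big)\ge s-s^2/2,$$
so $s<1/4$. By concavity, $H(q)+H(r)\le2h(1/8)+\frac14\log2<0.93$. This gives $\Theta<0.93+\log3<3\log2$, a contradiction. Thus $bp_3<1$, and likewise $bq_3,br_3<1$.

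Now average the first two coordinates of each vector. The entropy gains at least $\frac12\sum\epsilon_p^2$. By (5.3), the other term loses $\frac b2\sum p_3\epsilon_q\epsilon_r$, which is strictly smaller unless $\epsilon_p=\epsilon_q=\epsilon_r=0$.

Consequently, in the original maximizer, each vector has its two largest coordinates equal. Label the colors so that $r_1=r_2\ge r_3>0$. Then
$$B=-2\big(r_1-\tfrac14r_3\big)v_3^2-\tfrac12r_3(v_1-v_2)^2,$$
which is negative unless $v=0$. By (5.1), $p=q$, and likewise $q=r$. ∎

### 5.2 Proof of Theorem 3.5 (2) and (3)

Let $\omega=e^{2\pi i/3}$, and define
$$Z=\sum_{j}\omega^jW_j,\qquad X_j=\operatorname{Re}(\omega^{-j}Z)=\tfrac12(3W_j-1),\qquad S=\|Z\|_2^2\le1 .$$
Substituting $W_j=(1+2X_j)/3$ and averaging over permutations of the colors gives
$$\mathcal E:=27t_{\rm rb}(\mathbf W)-1=2\operatorname{Re}\operatorname{tr}Z^3-3\|d_Z\|_2^2 .$$
With $\mathcal D=\int(\log3-H(\mathbf W))$, we have
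$$\mathcal F^{\rm rb}(\mathbf W)-\mathcal F^{\rm rb}(\mathbf U)=\frac\beta{27}\,\mathcal E-\frac12\,\mathcal D. \tag{5.4}$$
For (2), we must show that $\mathcal E<1.35\,\mathcal D$ whenever $S>0$.

**The energy.** Let $\Lambda\le\sqrt S$ be the largest point in the spectra of $X_1,X_2,X_3$. The Hermitian part of $\omega^{-j}Z$ is $X_j$. So every eigenvalue $z$ of $Z$ has $\operatorname{Re}(\omega^{-j}z)\le\Lambda$ for all $j$. Choose $j$ with $\omega^{-j}z=x+iy$ and $x\ge0$. Then $\operatorname{Re}z^3=x^3-3xy^2\le\Lambda|z|^2$.

Lidskii's theorem gives $\operatorname{tr}Z^3=\sum z^3$, and Weyl's inequality gives $\sum|z|^2\le S$ (see [11]). Hence $\operatorname{Re}\operatorname{tr}Z^3\le\Lambda S$.

Suppose $\Lambda>1/2$. Let $\phi$ be a corresponding real unit eigenfunction of $X=X_j$, and put $I=\int d_X\phi^2$. Since $X+\frac12\ge0$,
$$\Lambda\le\iint\big(X(\xi,\zeta)+\tfrac12\big)\phi(\xi)\phi(\zeta)\le\tfrac12+I .$$
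Since $X^2\le(1+X)/2$ pointwise, Cauchy–Schwarz gives $\Lambda^2\phi^2\le(1+d_X)/2$. Thus
$$I^2\le\|d_Z\|_2^2\int\phi^4\le\|d_Z\|_2^2\,\frac{1+I}{2\Lambda^2}.$$
For every value of $\Lambda$, we conclude that
$$\mathcal E\le2\Lambda S-P(\Lambda),\qquad P(\Lambda)=\frac{6\Lambda^2(\Lambda-\frac12)_+^2}{\Lambda+\frac12}.$$

The function $P^*(S)=\max_{\Lambda\in[0,1]}(2\Lambda S-P(\Lambda))$ is convex and vanishes at $0$. The tangents to the convex function $P$ at $0.7$ and $0.78$ give
$$P^*(0.589)<0.728,\qquad P^*(1)<1.34. \tag{5.5}$$

**The entropy.** At a point where $|Z|=r$,
$$\log3-H(\mathbf W)\ge D_0(r):=D\big(\tfrac{1+2r}3\,\big\|\,\tfrac13\big).$$
This is an inequality of Harremoës and Topsøe [5]. To prove it, note that $w\log w$ has negative third derivative. On $[0,\frac{1+2r}3]$, which contains every $W_j$, it therefore lies above the quadratic that is tangent to it at $\frac{1-r}3$ and meets it at $\frac{1+2r}3$. The sum of this quadratic over the three coordinates depends only on $r$.

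Lemma 2.1 gives $D_0(r)\ge\frac43(\log2)r^2\ge0.924r^2$. The function $D_0(r)-1.15r^2$ is first concave and decreasing, then convex. Its tangent at $0.86$ shows that it exceeds $-0.127$. Therefore
$$\mathcal D\ge\max\{0.924S,\ 1.15S-0.127\}. \tag{5.6}$$

**Conclusion.** For $0<S\le0.589$, (5.5) gives $P^*(S)<1.24S<1.35\cdot0.924S$. On $[0.589,1]$, the inequality $P^*(S)<1.35(1.15S-0.127)$ holds at both endpoints, and so throughout. This proves (2).

For (3), let $\beta_{\rm rb}$ be the infimum of $27\mathcal D/(2\mathcal E)$ over all $\mathbf W$ with $\mathcal E>0$. The claims about maximizers follow from (5.4). For $\beta_{\rm rb}<\beta<15$, any maximizer satisfies
$$2S^{3/2}\ge\mathcal E\ge0.9\,\mathcal D\ge0.83S>0 .$$
So $S\ge0.17$ and $\mathcal E\ge0.14$. Thus $\psi_{\rm rb}'$ jumps at $\beta_{\rm rb}$ from $1/27$ to at least $1.14/27$. ∎

## Appendix A: Proof of Lemma 4.3

Put $\kappa(w)=T_0D(w\|\theta)/(w-\theta)^2$. By (2.2), $\kappa$ is convex and $\kappa\ge0.327$. We use $T_0\ge1/6.108$ and $\theta\in[0.6226,0.6228]$. The tangents at $w=0.12$, $0.94$ and $0.985$ give, for $x,u\ge0$,
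$$\kappa(\theta-x)\ge0.25+0.2x,\qquad \kappa(\theta+u)\ge0.188+0.82u,\qquad \kappa(\theta+u)\ge1.817u-0.157. \tag{A.1}$$

Let $n_0=0.867\le3\theta-1$. Expanding (4.3) around the stationary point $\theta$,
$$\varphi_{T_0}(\theta)-\Phi_{T_0}(\mu)\ge n_0(m-\theta)^2+(m-\theta)^3-(q-m)^2(m-p)+\int\kappa(w)(w-\theta)^2d\mu-\eta X. \tag{A.2}$$
We also use the bound $X\le\int(\frac23u^2-\chi)\,d\mu\le0.0475$.

**Case 1: $q\le\theta$ or $p\ge\theta$.** If $q\le\theta$, then $X=0$ and $(q-m)^2(m-p)\le(\theta-m)^2m$. So (A.2) is at least $(n_0-\theta)(m-\theta)^2$.

If $p\ge\theta$, then $X\le\frac23(m-\theta)^2$. Since $\kappa(\theta+u)\ge u$, the integral in (A.2) is at least $a^2\bar a(q-p)^3$. So (A.2) is at least $(n_0-\frac23)(m-\theta)^2$.

Both bounds are positive unless $\mu=\delta_\theta$. Also, (4.3) gives $E\le\frac4{27}(1+0.623^3)+0.0475<0.2319$.

**A formula for the remaining cases.** Now let $x=\theta-p>0$ and $u=q-\theta>0$, and put $s=\min\{u,1/3\}$. Replace $\kappa(p),\kappa(q)$ in (A.2) by lower bounds $\kappa_1,\kappa_2$. The right side becomes
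$$\mathcal L=a^2x^2P+\bar a^2u^2Q+a\bar a\big[\kappa_1x^2+Ku^2-(2n_0+3u)xu\big],$$
where
$$P=n_0-x+\kappa_1,\qquad Q=n_0+u+\kappa_2-\eta(\tfrac23-s),\qquad K=\kappa_2-u+\eta s .$$
In both cases below $P,Q>0$. By the AM–GM inequality, $\mathcal L>0$ whenever
$$\Gamma:=2\sqrt{PQ}+\kappa_1\frac xu+K\frac ux-2n_0-3u>0 .$$

**Case 2: $u\le1/3$.** Use the first two bounds in (A.1). Since $\mathcal L$ is affine in $\eta$, we may assume $\eta\in\{0,1\}$.

For fixed $a$, the polynomial $\mathcal L$ has only quadratic and cubic terms in $(x,u)$. So $\mathcal L(tx,tu)/t^2$ is affine in $t$. It therefore suffices to check the quadratic part and the two outer edges of $(0,0.623]\times(0,1/3]$.

- The quadratic part is positive, because $2\sqrt{1.117\cdot0.388}+2\sqrt{0.25\cdot0.188}>1.75>2n_0$.

- On the edge $u=1/3$, concavity gives $\sqrt P\ge1.056-0.434x$. Hence
$$\Gamma\ge\begin{cases}0.6x^2-0.251x+0.153/x-0.3,&\eta=1,\\ 0.6x^2-0.369x+0.042/x-0.012,&\eta=0.\end{cases}$$
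After substituting $1/x\ge\frac{10}3-\frac{25}9x$, both expressions become quadratics with negative discriminant. So $\Gamma>0$.

- On the edge $x=0.623$, bounding the terms of $\Gamma$ in order gives $\partial_u\Gamma\le3.57-2.1+1.18-3<0$. So the minimum is at $u=1/3$, which was just treated.

To bound $E$, put $b=m/q\ge\bar a$. When $X=\bar au^2(\frac23\bar a-u)$ is positive, it increases with $\bar a$. By (4.3), for some $e\in\{0,1\}$,
$$E\le b(q^3-eu^3)-b^2\big(q^2(2q-1)-\tfrac23eu^2\big).$$
For $e=0$, this is at most $q^4/(8q-4)<0.23$, since $0.6226\le q\le0.9562$. For $e=1$, it is at most $0.2319$ provided that
$$0.9276\big(q^2(2q-1)-\tfrac23u^2\big)-(q^3-u^3)^2>0 .$$
With $q=\theta+u$, the left side is at least $0.029+0.44u-0.34u^2-2.5u^3-3.5u^4$. This polynomial is concave on $[0,1/3]$ and positive at both endpoints.

**Case 3: $u>1/3$ and $p>1/4$.** Here $x\le0.373$ and $u\le0.3774$. In (4.4) at $T_0$, the coefficient of $\alpha$ is at least
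$$\varphi_{T_0}(\tfrac14)-\varphi_{T_0}(0.955)-0.0475>0,$$
and the coefficient of $\alpha^2$ is negative. To bound $\Phi_{T_0}$ we may therefore assume $a\ge1/2$. Then $X\le0$, so we may also assume $\eta=0$.

Take $\kappa_1=0.327$ and the third bound in (A.1). Then
$$P=1.194-x,\qquad Q=0.71+2.817u,\qquad K=0.817u-0.157>0.$$
We have $\partial_x\Gamma\le-\sqrt{Q/P}+0.981<0$. At $x=0.373$, we have $\partial_u\Gamma\le1.99-0.85+1.24-3<0$. Hence $\Gamma\ge\Gamma(0.373,0.3774)>0.02$.

Finally, for every $a$,
$$E\le\tfrac4{27}+\tfrac{27}{64}a^2\bar a+0.0475(1-2a)_+<0.22 .$$
Here we used $a^2\bar a\le a/4$ for $a\le1/2$, and $a^2\bar a\le4/27$ otherwise. ∎

## Appendix B: Proof of Lemma 4.4

Put $x=p-p_*$, $y=q_*-q$ and $r=1-2p_*-p$. We first show that
$$T\,D(p\|p_*)\ge\big(0.425+\tfrac r2\big)x^2,\qquad T\,D(q\|q_*)\ge5.2\,y^2. \tag{B.1}$$

For the first bound, note that $\ell_1\ge0.4892-p_*+\frac32p_*^2\ge0.489(1-2p_*)$ and $\rho(p_*)\ge\rho(0.069)>1.139$. Put $z=1-p_*-p\ge\frac34-p_*$. Lemma 2.1 and (3.1) give
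$$\frac{T\,D(p\|p_*)}{x^2}-\frac r2\ge0.489+0.556z^2-\frac{z-p_*}2 .$$
The right side increases in $z$ on this range, and exceeds $0.425$ at $z=\frac34-p_*$.

For the second bound, put $L=\log(q_*/\bar q_*)=\ell_2/T$. Since $\bar q\le0.045$ and $h(0.045)<0.1836$, the monotonicity in (2.2) gives
$$\frac{T\,D(q\|q_*)}{y^2}\ge\frac{T\,D(0.045\|\bar q_*)}{(0.045-\bar q_*)^2}\ge0.857\cdot\frac{0.045-(0.1836-\bar q_*)/L}{(0.045-\bar q_*)^2}.$$
If $\bar q_*\le0.0035$, then $L\ge5.65$. If $0.0035\le\bar q_*\le0.0054$, then $L\ge5.215$. In both cases the right side exceeds $5.2$.

Now expand (4.4) around $(p_*,q_*)$. The linear terms vanish by (3.1) and the choice of $\eta$. The entropy remainder is $aT\,D(p\|p_*)+\bar aT\,D(q\|q_*)$. Applying (B.1) to it gives
$$G_T(p_*,q_*)-\Phi_T(\mu)\ge0.2125x^2+\Big(2.6-\frac{1-3p}4\Big)y^2-\tau xy-\alpha(n_1x-n_2y)+\alpha^2\Big(k(p,q)-\frac{2\eta u^2}3\Big), \tag{B.2}$$
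where $\tau=(3q_*-1)/2$ and
$$n_1=\tfrac32q_*^2-q_*+p_*-\tfrac32p_*^2+x\big(0.075-\tfrac32p_*-\tfrac12x\big),$$
$$n_2=(q_*-p_*)(3q_*-1)-(4.2+2q_*+q)y-\tfrac\eta3(u+u_*).$$
Since $(p_*,q_*)\in R$, $0\le p\le\frac14$ and $-0.0054\le y\le0.045$, we have
$$0.99\le\tau\le1,\qquad 0.46\le n_1\le0.565,\qquad 1.26\le n_2\le2.04 .$$

On polarized laws, $k(p,q)-\frac23u^2$ decreases in $p$ and increases in $q$. It exceeds $1/2$ at $(\frac14,\theta+\frac13)$. Completing the square in $\alpha$, the right side of (B.2) is at least
$$\tfrac12(\alpha-n_1x+n_2y)^2+\Big[0.2125x^2+2.35y^2-\tau xy-\tfrac12(n_1x-n_2y)^2\Big].$$

In the bracket, the coefficient of $x^2$ is positive. The determinant of the bracket is at least
$$0.249-\tfrac12\big(2.35n_1^2+0.2125n_2^2-0.99n_1n_2\big).$$
The expression in parentheses is convex in $(n_1,n_2)$, and it is below $0.494$ at all four corners of the rectangle above. So the bracket is positive definite. Hence (B.2) is positive unless $x=y=\alpha=0$. ∎
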